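# A short proof of the laminar boundary layer estimates in infinite-Prandtl-number convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seis proved that in infinite-Prandtl-number Rayleigh–Bénard convection the averages of $|\nabla^\alpha T|^{4/\alpha}$, $1\le\alpha\le4$, over the boundary layer are bounded by a power of the logarithm of the Rayleigh number. His proof develops an $L^r$ maximal regularity theory for convection–diffusion equations by Littlewood–Paley analysis. We prove the theorem by two $L^2$ energy computations and the classical local estimate for the stationary Stokes system. All four values of $\alpha$ are treated at once, and the power of the logarithm is explicit.

## 1. Introduction

### Setting

Let $d\ge2$, and write $x=(y,z)$ and $u=(v,w)$ in $\mathbb R^{d-1}\times\mathbb R$. In the layer $0<z<H$, where $H=\mathrm{Ra}^{1/3}$, consider

$$
\partial_tT+u\cdot\nabla T=\Delta T,\qquad \nabla\cdot u=0,\qquad -\Delta u+\nabla p=Te_z. \tag{1}
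$$

All functions are periodic in $y$, with arbitrary period $\Lambda$. The boundary conditions are $T=1$ at $z=0$, $T=0$ at $z=H$, and $u=0$ on both plates. Solutions are smooth for $t>0$, so after a time shift we take them smooth for $t\ge0$. As in [S], we use the maximum principle to assume $0\le T\le1$; see Remark 2.

Let $\overline f$ denote the mean of $f$ over the horizontal period cell, and put

$$
\langle f\rangle=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\overline f\,dt,
\qquad
\mathrm{Nu}=\Big\langle\frac1H\int_0^H(wT-\partial_zT)\,dz\Big\rangle .
$$

In [S] the bracket is handled as a limit and is exchanged freely with sums, $\partial_z$ and $\int dz$. We take the time average last, which gives the same statements under that convention and requires no such exchange. Whenever the time averages converge for almost every $z$, even only along a sequence $\tau_n\to\infty$, Fatou's lemma gives our integral bounds with the bracket inside the integral.

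Constants denoted by $c$, $C$ or implicit in $\lesssim$ depend only on $d$.

### Previous results

The main theorem of Seis [S, Theorem 1] states that if $H\gg1$ and $\mathrm{Nu}\gtrsim1$, then for some $\gamma>0$

$$
\int_0^1\langle|\nabla^\alpha T|^{4/\alpha}\rangle\,dz\lesssim(\ln H)^\gamma,\qquad\alpha=1,2,3,4.
$$

He deduces that the mean temperature equals $1-z\,\mathrm{Nu}$ up to an error of order $z^3(\ln H)^\gamma$ [S, Theorem 2]. The exponent is not computed in [S], which refers to the author's thesis for values when $\alpha=2,3$.

His proof, the only one I know of, has three parts.

1. Critical and subcritical Hardy inequalities, together with a third-derivative estimate from [OS], bound the shear in a layer of width $\delta$ by $\delta\,\mathrm{Nu}\,(\ln H)^3$.
2. Maximal regularity estimates in $L^1$ and $L^{4/3}$ are proved following Otto and Otto–Ramos. They use a Littlewood–Paley decomposition, a further decomposition into narrow frequency bands, and commutator estimates.
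3. These estimates are applied first globally, to control high-frequency errors, and then in a bootstrap in the layer.

The proof also quotes an upper bound on $\mathrm{Nu}$. The known bounds include $(\ln H)^{2/3}$ by Constantin and Doering [CD], $(\ln H)^{1/3}$ by Doering, Otto and Reznikoff [DOR], and $(\ln\ln H)^{1/3}$ by Otto and Seis [OS]. More recently, Chanillo and Malchiodi [CM] proved $\mathrm{Nu}\lesssim1$ for $d=3$ and $\Lambda=H$. Higher-derivative estimates with similar exponents are known for the Navier–Stokes equations by blow-up methods [V, Y]. We use none of these results.

### What is new

**Theorem.** *Let $H\ge4$. Then*

$$
\sum_{\alpha=1}^4\Big\langle\int_0^1|\nabla^\alpha T|^{4/\alpha}\,dz\Big\rangle\ \lesssim\ 1+\mathrm{Nu}\,\ln H\ \lesssim\ (\ln H)^{4/3}. \tag{2}
$$

*Moreover, for $0\le z\le1$,*

$$
\big|\langle1-T\rangle(z)-z\,\mathrm{Nu}\big|\ \lesssim\ z^3\,(1+\mathrm{Nu}\,\ln H). \tag{3}
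$$

This gives both theorems of [S] with $\gamma=4/3$ and without the hypothesis $\mathrm{Nu}\gtrsim1$. In the setting of [CM], their bound improves this to $\gamma=1$.

The main contribution is the proof. The $L^r$ theory is needed in [S] because $\nabla u$ is controlled in the layer only in $L^2$. But on a half-ball of unit size, at a fixed time, Stokes regularity bounds the *Lipschitz* norm of $u$ by the local $L^2$ norm of $\nabla u$ plus a constant. So the ordinary $H^3$ energy estimate is available on each half-ball. We divide it by a power of the energy, a device of Foias, Guillopé and Temam [FGT], which leaves only the square of the velocity norm on the right. Only then do we average over time and over the position of the half-ball. This replaces parts 2 and 3 above.

Part 1 is replaced by a short computation with the multiplier $w/z$ of [DOR], shifted to $w/(z+\delta)$. It needs no Hardy inequality, saves two logarithms, and also yields the required bound on $\mathrm{Nu}$. From [S] we keep the ideas of reflecting across the plate and of interpolating against the maximum principle.

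### The one quoted estimate

Let $B_r$ be a ball of radius $r$ centred on $\{z=0\}$, and let $B_r^+=B_r\cap\{z>0\}$. Suppose that $(u,p)$ is a smooth solution of $-\Delta u+\nabla p=F$, $\nabla\cdot u=0$ in $B_4^+$, with $u=0$ on $\{z=0\}$. Then for $2\le q<\infty$,

$$
\|u\|_{W^{2,q}(B_3^+)}\le C_{d,q}\big(\|F\|_{L^q(B_4^+)}+\|\nabla u\|_{L^2(B_4^+)}\big). \tag{4}
$$

This is the classical local boundary estimate [G, Theorem IV.5.1]; see also [K]. In [G] it is stated on nested domains, with $\|p\|_{W^{1,q}}$ also on the left and with lower-order terms $\|u\|_{W^{1,q}}+\|p\|_{L^q}$ on the right. Finitely many applications with Sobolev embedding lower the exponent in these terms to $2$. Poincaré's inequality and the bound $\|p\|_{L^2}\lesssim\|\nabla p\|_{H^{-1}}$ for mean-zero $p$ then give (4).

## 2. The velocity near the plate

Put $\theta=1-T\in[0,1]$, and let $J(t,z)=\overline{wT}+\partial_z\overline\theta$ be the heat flux. Averaging the heat equation in $y$ gives $\partial_zJ=\partial_t\overline\theta$. Hence the mean of $J(t,z)-J(t,0)$ over $0<t<\tau$ has modulus at most $H/\tau$. It follows that, for every integrable $\rho\ge0$,

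$$
\langle J(\cdot,0)\rangle=\mathrm{Nu},\qquad\Big\langle\int_0^H\rho J\,dz\Big\rangle=\mathrm{Nu}\int_0^H\rho\,dz. \tag{5}
$$

Testing the Stokes equation with $u$ shows that $0<\mathrm{Nu}<\infty$.

**Lemma 1.** *For $0<\delta\le H$,*

$$
\Big\langle\int_0^\delta|\nabla u|^2\,dz\Big\rangle\le16\,\delta\,\mathrm{Nu}\,\ln(1+H/\delta). \tag{6}
$$

*Consequently $\mathrm{Nu}\lesssim(\ln H)^{1/3}$ for $H\ge4$.*

*Proof.* Fix $t$ and expand in Fourier series in $y$. Primes denote $z$-derivatives.

The zero mode of $u$ vanishes, since it satisfies $\hat w'=0$ and $\hat v''=0$ with zero boundary values. For a wave vector $k\ne0$, the component of $\hat v$ orthogonal to $k$ solves $f''=|k|^2f$ with zero boundary values, so it vanishes too. Incompressibility then gives $\hat v=ik|k|^{-2}\hat w'$. Therefore

$$
|\widehat{\nabla u}|^2=Q(\hat w),\qquad\text{where}\quad Q(f)=|k|^{-2}|f''|^2+2|f'|^2+|k|^2|f|^2.
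$$

The horizontal Stokes equation gives $\hat p=|k|^{-2}\hat w'''-\hat w'$, and the vertical one becomes

$$
|k|^{-2}\hat w''''-2\hat w''+|k|^2\hat w=\hat T,\qquad \hat w=\hat w'=0\ \text{ at }z=0,H.
$$

Put $s=z+\delta$ and $\psi=\hat w/s$. Then $\psi=\psi'=0$ at $z=0,H$, and

$$
\hat w=s\psi,\qquad\hat w'=s\psi'+\psi,\qquad\hat w''=s\psi''+2\psi'. \tag{7}
$$

Multiply the equation by the complex conjugate $\psi^*$, integrate by parts, and insert (7). The real parts of the cross terms are multiples of $(|\psi'|^2)'$ and $(|\psi|^2)'$, which integrate to zero. Thus

$$
\operatorname{Re}\int_0^H\hat T\psi^*\,dz=\int_0^Hs\,Q(\psi)\,dz.
$$

On $(0,\delta)$ we have $\delta\le s\le2\delta$. Poincaré's inequality in $L^2(0,\delta)$ gives $\|\psi\|\le\delta\|\psi'\|$ and $\|\psi'\|\le\delta\|\psi''\|$. So (7) implies $\|\hat w^{(j)}\|\le4\delta\|\psi^{(j)}\|$ for $j=0,1,2$, and

$$
\int_0^\delta Q(\hat w)\,dz\le16\delta^2\int_0^\delta Q(\psi)\,dz\le16\delta\operatorname{Re}\int_0^H\frac{\hat T\hat w^*}{s}\,dz.
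$$

Summing over $k$, we obtain

$$
\int_0^\delta\overline{|\nabla u|^2}\,dz\le16\delta\int_0^H\frac{\overline{wT}}s\,dz\le16\delta\int_0^H\frac Js\,dz.
$$

The last step holds because $\int_0^Hs^{-1}\partial_z\overline\theta\,dz=(H+\delta)^{-1}+\int_0^Hs^{-2}\,\overline\theta\,dz\ge0$. Now (5) gives (6).

To bound $\mathrm{Nu}$ we localize the flux near the plate, as in [OS]. Let $L=\ln(1+H/\delta)$. Use (5) with $\rho=\mathbf 1_{(0,\delta)}$, then the condition $w|_{z=0}=0$ with Cauchy–Schwarz, and finally (6) with Young's inequality:

$$
\delta\,\mathrm{Nu}\le1+\Big\langle\int_0^\delta|w|\,dz\Big\rangle
\le1+\delta^{3/2}\Big\langle\int_0^\delta|\nabla u|^2dz\Big\rangle^{1/2}
\le1+\tfrac12\delta\,\mathrm{Nu}+8\delta^3L.
$$

The choice $\delta=(\ln H)^{-1/3}$ gives $\mathrm{Nu}\lesssim(\ln H)^{1/3}$, which is the bound of [DOR]. ∎

## 3. The temperature on a half-ball

**Lemma 2.** *Let $\theta$ and $u$ be smooth on $[0,\infty)\times B_3^+$, up to the boundary. Suppose that*

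$$
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta,\qquad\nabla\cdot u=0,\qquad|\theta|\le1,
$$

*and that $\theta$ and $u$ vanish on $\{z=0\}$. Put*

$$
A(t)=1+\|u(t)\|_{W^{1,\infty}(B_3^+)}+\|\nabla^2u(t)\|_{L^4(B_3^+)}.
$$

*Then for every $\tau>0$,*

$$
\sum_{\alpha=1}^4\int_0^\tau\!\!\int_{B_2^+}|\nabla^\alpha\theta|^{4/\alpha}\,dx\,dt\lesssim\int_0^\tau A^2\,dt+1+\|\nabla^3\theta(0)\|_{L^2(B_3^+)}^{2/3}. \tag{8}
$$

*Proof.* On $\{z=0\}$ the equation gives $\partial_z^2\theta=0$. Hence the odd extensions in $z$ of $\theta$ and $\partial_t\theta$ are $C^3$ in $x$, with Lipschitz third derivatives. Extend $v$ evenly and $w$ oddly. Then $u$ is Lipschitz and divergence-free in $B_3$, and the equation holds classically on both sides of the plane.

This regularity justifies the integrations by parts below, with no boundary terms on the plane. Integrals are over $B_3$, the norm $\|\cdot\|$ is that of $L^2(B_3)$, and $\nabla^2u$ is only evaluated off the plane.

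**Step 1: interpolation.** Let $\chi\in C_c^1(B_3)$ satisfy $0\le\chi\le1$ and $|\nabla\chi|\lesssim1$. Put $N_k=1+\|\chi^k\nabla^k\theta\|$. We claim that

$$
\|\chi\nabla\theta\|_{L^4}\lesssim N_2^{1/2}\lesssim N_3^{1/3}\lesssim N_4^{1/4}. \tag{9}
$$

For $k=1,2,3$, one integration by parts gives

$$
\int\chi^{2k}|\nabla^k\theta|^2\lesssim\int\chi^{k-1}|\nabla^{k-1}\theta|\,\big(\chi^k|\nabla^k\theta|+\chi^{k+1}|\nabla^{k+1}\theta|\big).
$$

Thus $N_k^2\lesssim N_{k-1}(N_k+N_{k+1})$. Suppose that $N_{k-1}\lesssim N_k^{(k-1)/k}$, which holds for $k=1$ because $|\theta|\le1$. Then $N_k^{(k+1)/k}\lesssim N_k+N_{k+1}$. Absorbing $N_k$ by Young's inequality gives $N_k\lesssim N_{k+1}^{k/(k+1)}$. By induction this holds for $k=1,2,3$, which proves the last two inequalities in (9). The first follows from $N_1\lesssim N_2$ and

$$
\|\chi\nabla\theta\|_{L^4}^4=-\int\theta\,\nabla\cdot\big(\chi^4|\nabla\theta|^2\nabla\theta\big)\lesssim\|\chi\nabla\theta\|_{L^4}^2\,(N_1+N_2).
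$$

Now fix $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Define the energy and the dissipation by

$$
E=1+\|\eta^4\nabla^3\theta\|^2,\qquad D=1+\|\eta^4\nabla^4\theta\|^2.
$$

Taking $\chi=\eta$ in (9), so that $N_4\lesssim D^{1/2}$, gives

$$
E^{1/2}\le1+\|\eta^3\nabla^3\theta\|\lesssim D^{3/8}. \tag{10}
$$

With Hölder's inequality for $\alpha=3,4$, the same choice gives

$$
\sum_{\alpha=1}^4\int_{B_2}|\nabla^\alpha\theta|^{4/\alpha}\lesssim D^{1/2}. \tag{11}
$$

Taking instead $\chi=\eta^{4/3}$, so that $N_3\lesssim E^{1/2}$, gives

$$
\|\eta^4\nabla\theta\|_{L^4}+\|\eta^4\nabla^2\theta\|\lesssim E^{1/3}. \tag{12}
$$

**Step 2: the energy estimate.** Off the plane, $g=\partial_i\partial_j\theta$ solves $\partial_tg+u\cdot\nabla g-\Delta g=f$, where

$$
f=-\partial_iu\cdot\nabla\partial_j\theta-\partial_ju\cdot\nabla\partial_i\theta-\partial_i\partial_ju\cdot\nabla\theta.
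$$

By Hölder's inequality and (12), $\|\eta^4f\|\lesssim AE^{1/3}$.

Put $\omega=\eta^8$, multiply the equation for $g$ by $-\nabla\cdot(\omega\nabla g)$, and integrate by parts using $\nabla\cdot u=0$. With summation over $l$ and $m$, the result is

$$
\begin{aligned}
\frac12\frac d{dt}\int\omega|\nabla g|^2+\int\omega|\nabla^2g|^2
={}&-\int\partial_l\omega\,\partial_mg\,\partial_l\partial_mg\\
&+\int\Big(\tfrac12(u\cdot\nabla\omega)|\nabla g|^2-\omega\,\partial_lu_m\,\partial_lg\,\partial_mg\Big)\\
&-\int f\,\nabla\cdot(\omega\nabla g).
\end{aligned}
$$

Call the three terms on the right $I_1,I_2,I_3$. Since $\omega+|\nabla\omega|\lesssim\eta^7$, Cauchy–Schwarz and (10) give

$$
\begin{aligned}
|I_1|&\lesssim\|\eta^3\nabla^3\theta\|\,D^{1/2}\lesssim D^{7/8},\\
|I_2|&\lesssim A\,E^{1/2}\,\|\eta^3\nabla^3\theta\|\lesssim AE^{1/3}E^{1/6}D^{3/8}\lesssim AE^{1/3}D^{1/2},\\
|I_3|&\lesssim\|\eta^4f\|\,\big(D^{1/2}+\|\eta^3\nabla^3\theta\|\big)\lesssim AE^{1/3}D^{1/2}.
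\end{aligned}
$$

Summing over $i$ and $j$ yields

$$
\frac12\frac{dE}{dt}+D\le1+CD^{7/8}+CAE^{1/3}D^{1/2}.
$$

Since $A,E\ge1$, Young's inequality turns this into

$$
\frac{dE}{dt}+D\le CA^2E^{2/3}.
$$

**Step 3: division.** Divide by $E^{2/3}$. By (10) we have $E^{2/3}\lesssim D^{1/2}$, so

$$
3\,\frac d{dt}E^{1/3}+c\,D^{1/2}\le CA^2.
$$

Integrate over $(0,\tau)$, discard the positive term $3E(\tau)^{1/3}$, and use (11). This proves (8). ∎

## 4. Proof of the theorem

Regard the solution as a periodic function on $\mathbb R^{d-1}\times[0,H]$. Consider half-balls centred at a point $(a,0)$. Estimate (4) with $F=Te_z$ and $q=2d$, followed by Sobolev embedding, gives

$$
A(t)^2\lesssim1+\int_{B_4^+}|\nabla u|^2\,dx.
$$

Apply Lemma 2 to $\theta=1-T$. The half-ball $B_2^+$ contains $\{|y-a|<1\}\times(0,1)$, and $B_4^+$ lies in $\{|y-a|<4\}\times(0,4)$. Hence

$$
\sum_{\alpha=1}^4\int_0^\tau\!\!\int_0^1\!\!\int_{|y-a|<1}|\nabla^\alpha T|^{4/\alpha}\,dy\,dz\,dt
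\lesssim K_0+\tau+\int_0^\tau\!\!\int_0^4\!\!\int_{|y-a|<4}|\nabla u|^2\,dy\,dz\,dt,
$$

where $K_0=1+\|\nabla^3T(0)\|_{L^\infty}^{2/3}$ does not depend on $a$ or $\tau$.

Average over $a\in[0,\Lambda)^{d-1}$. For any periodic $f$, and whatever the value of $\Lambda$, the mean of $\int_{|y-a|<r}f\,dy$ equals $\overline f$ times the volume of $\{|y|<r\}$. Divide by $\tau$ and let $\tau\to\infty$. The term $K_0$ disappears, and we obtain

$$
\sum_{\alpha=1}^4\Big\langle\int_0^1|\nabla^\alpha T|^{4/\alpha}dz\Big\rangle\lesssim1+\Big\langle\int_0^4|\nabla u|^2dz\Big\rangle .
$$

Lemma 1, with $\delta=4$ in (6), now gives both inequalities in (2).

For (3), note that at $z=0$ we have $\overline\theta=\partial_z^2\overline\theta=0$ and $\partial_z\overline\theta=J(t,0)$. Taylor's formula and the inequality $\sup_{[0,1]}|f|\le\int_0^1(|f|+|f'|)$ give

$$
|\overline\theta(t,z)-zJ(t,0)|\le\frac{z^3}6\sup_{[0,1]}|\partial_z^3\overline\theta|
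\le z^3\int_0^1\Big(1+\overline{|\nabla^3T|^{4/3}}+\overline{|\nabla^4T|}\Big)\,dz'.
$$

Average in time and use (5) and (2). ∎

**Remark 1 (other layers).** The same estimates hold at the top plate by symmetry. For a layer of width $h$ with $1\le h\le H/4$, apply the argument of Section 4 to $\theta(h^2t,hx)$ and $hu(h^2t,hx)$. The Stokes force is now bounded by $h^3$, and scaling back gives

$$
\sum_{\alpha=1}^4\Big\langle\int_0^h|\nabla^\alpha T|^{4/\alpha}dz\Big\rangle\lesssim h^3+h\,\mathrm{Nu}\,\ln H.
$$

This covers the layers of logarithmic width mentioned in [S].

**Remark 2 (general data).** If the initial temperature is bounded but does not take values in $[0,1]$, the maximum principle shows that the distance of $T$ from $[0,1]$ tends to zero uniformly as $t\to\infty$. Start at a time after which $|\theta|\le2$, and apply Lemma 2 to $\theta/2$. In Section 2 the bounds $0\le\theta\le1$ acquire errors that vanish in the time average. The theorem is unchanged.
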